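\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
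\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\UCP}{\mathrm{UCP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Recurrent states and character rigidity]{Recurrent positive definite functions and character rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable group. A positive definite function on $\Gamma$, or a trace preserving unital completely positive (UCP) map on the von Neumann algebra $L(\Gamma)$, is a boomerang if it is recurrent under conjugation by each element of $\Gamma$ separately. Amrutam, Glasner, Hartman and Jiang recently left open the classification of the boomerang UCP maps of higher rank lattices.

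We solve this problem for $S$-arithmetic groups of rank at least two over a number field. Our main result is that every boomerang positive definite function on such a group is the sum of a function supported on the center and a uniform limit of functions that factor through finite quotients. Thus character rigidity remains true when conjugation invariance is weakened to recurrence. We also prove that on any countable Zariski dense subgroup of a complex simple adjoint group, every boomerang UCP map is a Fourier multiplier.

The case of $\SL_n(\Z)$, $n\ge 3$, is given a separate proof that uses no structure theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable discrete group and $\PD(\Gamma)$ the cone of positive definite functions on $\Gamma$, with the topology of pointwise convergence. The group acts on this cone by $\phi^\gamma(g)=\phi(\gamma^{-1}g\gamma)$. The normalized fixed points are the characters of $\Gamma$. The invariant probability measures on normalized functions are the invariant random positive definite functions of Alekseev and Brugger \cite{AB}. Sending a subgroup to its indicator function embeds the Chabauty space of $\Gamma$ equivariantly in $\PD(\Gamma)$, so normal subgroups and invariant random subgroups fit into the same picture.

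A function $\phi\in\PD(\Gamma)$ is a \emph{boomerang} if for every $\gamma\in\Gamma$ there is a sequence $n_i\to\infty$ such that
$$\phi(\gamma^{-n_i}g\gamma^{n_i})\longrightarrow\phi(g)\qquad\text{for all } g\in\Gamma .$$
The sequence may be very sparse, and no relation is assumed between the sequences of different elements. Glasner and Lederle \cite{GL} introduced this condition for subgroups. They proved that in an $S$-arithmetic group of rank at least two over a number field, every boomerang subgroup is central or of finite index. By Poincar\'e recurrence, this contains the Nevo--Stuck--Zimmer theorem \cite{SZ} for these groups.

Amrutam, Glasner, Hartman and Jiang \cite{AGHJ} extended the notion to positive definite functions and to the operator algebraic setting; see \cite{FOT} for $C^*$-subalgebras. Let $L(\Gamma)$ be the group von Neumann algebra, with canonical unitaries $\lambda(g)$ and trace $\tau$. Let $\UCP(\Gamma)$ be the space of normal, trace preserving, unital completely positive maps $L(\Gamma)\to L(\Gamma)$, with the point ultraweak topology and the action
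$$(\gamma\cdot T)(x)=\lambda(\gamma)\,T\bigl(\lambda(\gamma)^*x\lambda(\gamma)\bigr)\,\lambda(\gamma)^* .$$
A map is a boomerang if it is recurrent under every $\gamma$, and a von Neumann subalgebra is a boomerang if its conditional expectation is. Each normalized $\phi\in\PD(\Gamma)$ gives a \emph{Fourier multiplier} $T_\phi\in\UCP(\Gamma)$, defined by $T_\phi(\lambda(g))=\phi(g)\lambda(g)$.

It is shown in \cite{AGHJ} that for acylindrically hyperbolic groups with trivial amenable radical, all boomerang maps are Fourier multipliers. In higher rank the results of \cite{AGHJ} concern invariant measures. They describe the invariant random maps of $\PSL_n(\Z)$ and the invariant random subalgebras of split adjoint $S$-arithmetic groups. The classification of the boomerang maps of higher rank lattices is raised in the introduction of that paper and left open. We carry it out for all groups of rank at least two over a number field. The essential point is the following theorem. Call $\phi\in\PD(\Gamma)$ \emph{profinite} if it is a uniform limit of positive definite functions that factor through finite quotients of $\Gamma$.

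\begin{theorem}\label{thm:main}
Let $\K$ be a number field, $S$ a finite set of places that includes the Archimedean ones, and $\Oc_S$ the ring of $S$-integers. Let $\G$ be a connected, absolutely almost simple $\K$-group with $\rk_\K\G\ge2$, and let $\Gamma<\G(\K)$ be commensurable with $\G(\Oc_S)$. Then $\phi\in\PD(\Gamma)$ is a boomerang if and only if
$$\phi=\phi_c+\phi_f,$$
where $\phi_c\in\PD(\Gamma)$ is supported on the center of $\Gamma$ and $\phi_f\in\PD(\Gamma)$ is profinite. If $S$ consists of the Archimedean places, then recurrence under the unipotent elements of $\Gamma$ already implies this decomposition.
\end{theorem}

For conjugation invariant $\phi$ this is character rigidity. It was discovered by Bekka \cite{Bekka} for $\SL_n(\Z)$, and extended to much wider classes of lattices in \cite{Peterson,BH,BBHP,DGGHL}. For indicator functions of subgroups it is the Chabauty version of the main theorem of \cite{GL}. The main ideas of the proof are visible in the following special case, which we treat first.

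\begin{corollary}\label{cor:sln}
Let $n\ge3$. A positive definite function on $\SL_n(\Z)$ that is recurrent under every transvection is the sum of a profinite function and a positive definite function supported on the center.
\end{corollary}

Our second theorem reduces completely positive maps to positive definite functions. It needs no assumption on rank or arithmeticity.

\begin{theorem}\label{thm:mult}
Let $\Gamma$ be a countable Zariski dense subgroup of a connected, simple, adjoint algebraic group over $\C$. Then every boomerang $T\in\UCP(\Gamma)$ has the form $T_\phi$, where $\phi\in\PD(\Gamma)$ is a boomerang.
\end{theorem}

By the Borel density theorem, this applies to every irreducible lattice, uniform or not, in a connected center free semisimple Lie group without compact factors: project the lattice to one simple factor. Together the two theorems give the classification.

\begin{corollary}\label{cor:ucp}
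Let $\Gamma$ be as in Theorem \ref{thm:main} and assume that its center is trivial.
\begin{enumerate}
\item The boomerangs in $\UCP(\Gamma)$ are exactly the maps
$$x\mapsto(1-t)\,\tau(x)1+t\,T_\phi(x),$$
where $t\in[0,1]$ and $\phi$ is normalized and profinite.
\item The boomerang subalgebras of $L(\Gamma)$ are exactly $\C1$ and the algebras $L(\Delta)$ with $[\Gamma:\Delta]<\infty$.
\end{enumerate}
\end{corollary}

Character rigidity is often stated as superrigidity for representations into finite factors. With recurrence in place of invariance, finiteness of the factor becomes a conclusion.

\begin{corollary}\label{cor:factor}
Let $\Gamma$ be as in Corollary \ref{cor:ucp}, and let $\pi$ be a unitary representation of $\Gamma$ that generates a factor $M$. Suppose that $\omega\circ\pi$ is a boomerang for some normal state $\omega$ on $M$. Then either $\pi(\Gamma)$ is finite, or $\pi$ extends to an isomorphism $L(\Gamma)\to M$.
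\end{corollary}

Another consequence concerns rigid vectors, in the sense of ergodic theory.

\begin{corollary}\label{cor:rigid}
Let $\Gamma$ be as in Theorem \ref{thm:main} and $\pi$ a unitary representation of $\Gamma$. Let $\xi$ be a vector such that $\liminf_{n\to\infty}\|\pi(\gamma^n)\xi-\xi\|=0$ for every $\gamma\in\Gamma$. Then $\xi$ is a limit of vectors with finite orbits.
\end{corollary}

For uniform lattices and for groups of $\K$-rank one, Theorem \ref{thm:mult} reduces the problem of \cite{AGHJ} to the classification of boomerang positive definite functions. We do not obtain that classification for these groups.

\subsection*{Comparison to other proofs.}
An invariant measure on $\PD(\Gamma)$ has a barycenter, which is a character. This is why character rigidity can be applied to invariant random objects. A single boomerang comes with no such measure, and our proof does not use character rigidity.

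Bekka's proof \cite{Bekka} restricts a character to $\Z^{n-1}<\SL_n(\Z)$ and uses the classification of $\SL_{n-1}(\Z)$-invariant measures on the dual torus. That classification fails for recurrent measures, since the Dirac mass at almost any point of the torus is recurrent under every matrix. Proposition \ref{prop:affine} is our substitute. It uses recurrence along a single translation to find dilations of the torus that concentrate the relevant part of the spectral measure near the origin. From there we pass to projective space, as in the proofs of relative property (T) by Burger \cite{Burger} and Shalom \cite{Shalom}. A second difficulty is that, without a trace, large projections need not intersect. For $\SL_n(\Z)$ we get around this with bounded generation \cite{CK}, and in general with Theorem \ref{thm:rational}.

Two techniques come from \cite{GL}. The first is the descent to a highest root group by repeated commutators, combined with Raghunathan's generation theorem. The second is the use of the theorem of Cutkosky and Srinivas to turn recurrence into a Zariski closed condition. From \cite{AGHJ} we take the description of completely positive maps by functions on $\Gamma\times\Gamma$, and the idea of restricting their Fourier support by recurrence.

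\subsection*{Organization of the paper.}
Section \ref{sec:basic} contains definitions and general lemmas on recurrent positive definite functions. In Section \ref{sec:sln} we prove the key Proposition \ref{prop:affine} and deduce Corollary \ref{cor:sln}. Theorem \ref{thm:mult} is proved in Section \ref{sec:mult}. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main} and the remaining corollaries. It relies on one statement about unitary representations, which does not involve recurrence and is proved in Section \ref{sec:rational}.

\section{Boomerang positive definite functions}\label{sec:basic}

Throughout this section $\Sigma$ is a countable group. Positive definite functions are not assumed to be normalized, and may be zero. If $(\pi,\Hc)$ is a unitary representation, the \emph{coefficient} of $\xi\in\Hc$ is the function $g\mapsto\ip{\pi(g)\xi}{\xi}$. Every $\phi\in\PD(\Sigma)$ is a coefficient. Our convention for commutators is $[g,h]=g^{-1}h^{-1}gh$.

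\begin{definition}
An element $\gamma\in\Sigma$ is a \emph{recurrent direction} for $\phi\in\PD(\Sigma)$ if $\phi^{\gamma^{n_i}}\to\phi$ pointwise for some sequence $n_i\to\infty$. The function $\phi$ is a \emph{boomerang} if all elements of $\Sigma$ are recurrent directions for it.
\end{definition}

A recurrent direction remains one when $\phi$ is restricted to a subgroup that contains it.

\begin{example}\label{eg:boom}
The following functions are boomerangs.
\begin{enumerate}
\item Characters, and indicator functions of boomerang subgroups.
\item Almost every function with respect to an invariant probability measure on the normalized positive definite functions, by Poincar\'e recurrence.
\item \label{itm:vector} The coefficient of a vector $\xi$ such that $\liminf_{n}\|\pi(\gamma^n)\xi-\xi\|=0$ for all $\gamma$. Indeed, if $\phi$ is the coefficient of $\xi$, then $\phi^\gamma$ is the coefficient of $\pi(\gamma)\xi$.
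\item \label{itm:easy} Any sum $\phi_c+\phi_f$ with $\phi_c$ supported on the center and $\phi_f$ profinite. Here the sequence $n_i=i!$ works for every $\gamma$.
\end{enumerate}
\end{example}

\begin{definition}
Given a unitary representation $\pi$ of $\Sigma$ and a subgroup $A<\Sigma$, let $R_A$ be the orthogonal projection onto the closure of the space of vectors with finite $A$-orbit. For $u\in\Sigma$ we write $R_u=R_{\langle u\rangle}$.
\end{definition}

The projection $R_A$ belongs to $\pi(A)''$ and depends only on the commensurability class of $A$. Moreover $\pi(g)R_A\pi(g)^{-1}=R_{gAg^{-1}}$. In particular, $R_A$ commutes with $\pi(\Sigma)$ if $\Sigma$ commensurates $A$.

\subsection*{Basic properties of recurrent functions}
In the next three lemmas $\phi$ is the coefficient of a vector $\xi$ in a representation $\pi$ of $\Sigma$. The first lemma combines the vanishing argument for traces in \cite{Bekka} with the van der Corput trick for finite sums, as used in \cite{BFM}.

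\begin{lemma}\label{lem:comm}
Let $\gamma$ be a recurrent direction for $\phi$, and suppose that $\phi(g)\ne0$. Then $\phi([g,\gamma^n])\ne0$ for infinitely many $n\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\phi([g,\gamma^n])=0$ for all $n\ge n_0$. Put $x_s=\pi(\gamma^{-s}g\gamma^s)\xi$. Fix $k$, and for integers $a_1,\dots,a_k\ge n_0$ put $s_i=a_i+\dots+a_k$. Then
$$\ip{x_{s_i}}{\xi}=\phi^{\gamma^{s_i}}(g),\qquad \ip{x_{s_i}}{x_{s_j}}=\phi^{\gamma^{s_j}}\bigl([g,\gamma^{a_i+\dots+a_{j-1}}]\bigr)\quad(i<j).$$
For fixed $a$ we have $\phi^{\gamma^{a+b}}\to\phi^{\gamma^a}$ as $b$ runs through the recurrence sequence of $\gamma$. Let $a_k$, then $a_{k-1}$, and so on down to $a_1$, tend to infinity along that sequence. The first expression tends to $\phi(g)$. The second tends to $0$, because the commutator does not involve $a_j,\dots,a_k$. The Cauchy--Schwarz inequality for $\sum_i x_{s_i}$ and $\xi$ now gives $k|\phi(g)|\le\sqrt k\,\|\xi\|^2$. Since $k$ is arbitrary, $\phi(g)=0$.
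\end{proof}

\begin{lemma}\label{lem:component}
Let $A<\Sigma$ be a finitely generated subgroup that is commensurated by $\Sigma$. Let $\gamma$ be a recurrent direction for $\phi$ that normalizes $A$. Then $\gamma$ is a recurrent direction for the coefficients of $R_A\xi$ and of $(1-R_A)\xi$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is cyclic. The two coefficients add up to $\phi$, so it suffices to treat the coefficient $\phi_1$ of $\xi_1=R_A\xi$. Suppose that $\phi^{\gamma^{n_i}}\to\phi$, and let $\chi$ be any limit point of the sequence $\phi_1^{\gamma^{n_i}}$. We show that $\chi=\phi_1$.

Both $\chi$ and $\phi-\chi$ are positive definite. Hence $\chi$ is the coefficient of $\eta=Q^{1/2}\xi$ for some $Q\in\pi(\Sigma)'$ with $0\le Q\le1$. Let $A_k$ be the intersection of the subgroups of index at most $k$ in $A$. It has finite index in $A$ and is normalized by $\gamma$. Since $\chi(e)=\phi_1(e)$, we obtain
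$$\sup_{a\in A_k}\|\pi(a)\eta-\eta\|\le\sup_{a\in A_k}\|\pi(a)\xi_1-\xi_1\|\xrightarrow[k\to\infty]{}0 .$$
The closed convex hull of $\pi(A_k)\eta$ contains an $A_k$-fixed vector, so $\eta=R_A\eta$. As $Q$ commutes with $R_A$, this gives $\eta=Q^{1/2}\xi_1$. But $\|\eta\|=\|\xi_1\|$ and $0\le Q\le1$, so $\eta=\xi_1$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $u,v\in\Sigma$ commute. Suppose that for all $a\ge1$,
$$\ip{\pi(u^a)(1-R_v)\xi}{\xi}=\ip{\pi(v^a)(1-R_u)\xi}{\xi}=0 .$$
Then $R_u\xi=R_v\xi$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $R_u=\lim_k\lim_J\frac1J\sum_{j=1}^J\pi(u^{k!j})$ in the strong topology. Therefore $\ip{R_u(1-R_v)\xi}{\xi}=0$. The projections $R_u$ and $R_v$ commute, so $R_u\xi=R_uR_v\xi$. By symmetry this vector also equals $R_v\xi$.
\end{proof}

An ultrafilter $p$ on $\N=\{1,2,\dots\}$ is \emph{idempotent} if
$$\lim_{m\to p}\lim_{n\to p}x_{m+n}=\lim_{n\to p}x_n$$
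for every sequence in a compact Hausdorff space. We refer to \cite{HS} for the semigroup $(\beta\N,+)$ and for the following standard argument.

\begin{lemma}\label{lem:idem}
If $\gamma$ is a recurrent direction for $\phi\in\PD(\Sigma)$, then $\lim_{n\to p}\phi^{\gamma^n}=\phi$ for some idempotent ultrafilter $p$.
\end{lemma}

\begin{proof}
The ultrafilters $p$ with $\lim_{n\to p}\phi^{\gamma^n}=\phi$ form a nonempty closed subsemigroup of $\beta\N$. By Ellis' theorem it contains an idempotent.
\end{proof}

\section{\texorpdfstring{The case of $\SL_n(\Z)$}{The case of SL(n,Z)}}\label{sec:sln}

We begin with the proposition on which both the special and the general case rest. For $\SL_n(\Z)$ only $\Sigma=\SL_2(\Z)\ltimes\Z^2$ and $m=1$ are needed. The case $m=2$ appears in Section \ref{sec:main}.

Let $\Sigma$ be a countable group with a normal subgroup $V\cong\Z^{m+1}$, where $m\ge1$. For $\sigma\in\Sigma$ let $\theta(\sigma)$ be the automorphism $v\mapsto\sigma v\sigma^{-1}$ of $V$. Fix an identification of $V_\Q=V\otimes\Q$ with $\Sym^m(\Q^2)$, and let $\rho$ be the resulting representation of $\SL_2(\Q)$ on $V_\Q$.

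\begin{proposition}\label{prop:affine}
Let $\phi$ be the coefficient of a vector $\xi$ in a unitary representation $(\pi,\Hc)$ of $\Sigma$. Assume that:
\begin{enumerate}[(a)]
\item some nontrivial $w\in V$ is a recurrent direction for $\phi$;
\item for every $x\in\PP^1(\Q)$ there is a recurrent direction $\gamma_x\in\Sigma$ such that $\theta(\gamma_x)$ is the image under $\rho$ of a nontrivial unipotent matrix fixing $x$.
\end{enumerate}
Let $g\in\Sigma$ satisfy $\theta(g)=\rho(h)$ with $h\in\SL_2(\Q)\setminus\{\pm1\}$. Then
$$\ip{\pi(g)(1-R_v)\xi}{\xi}=0\qquad\text{for all }v\in V .$$
\end{proposition}

\begin{proof}
It is enough to prove that $\ip{\pi(g)(1-R_V)\xi}{\xi}=0$ for all such $g$. Indeed, applying this to all elements of $gV$ gives $\ip{\pi(g)a(1-R_V)\xi}{\xi}=0$ for every $a\in\pi(V)''$, and we can take $a=1-R_v\le1-R_V$. By Lemma \ref{lem:component} we may replace $\Hc$ and $\xi$ by $(1-R_V)\Hc$ and $(1-R_V)\xi$. So we assume that $R_V=0$ and $\|\xi\|=1$, and prove that $\phi(g)=0$. We write $V$ additively.

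\medskip
\noindent\emph{Step 1: A decomposition of $\Hc$.}
Let $p$ be the idempotent ultrafilter given by Lemma \ref{lem:idem} for the direction $w$. For $v\in V$ let
$$E_v=\lim_{n\to p}\pi(nv)$$
in the weak operator topology. This is an idempotent contraction, hence an orthogonal projection. It lies in the abelian algebra $\pi(V)''$, and its range consists of the vectors $\eta$ with $\lim_{n\to p}\|\pi(nv)\eta-\eta\|=0$. It follows that $E_vE_{v'}\le E_{v\pm v'}$ and that the projections $E_{k!v}$ increase with $k$. Their supremum $F_v$ satisfies
$$F_0=1,\qquad F_vF_{v'}\le F_{v+v'},\qquad F_{jv}=F_v\quad(j\in\Z\setminus\{0\}).$$
So the joint spectral measure of the family $(F_v)_{v\in V}$, which lives on $\{0,1\}^V$, is carried by the indicator functions of the sets $W\cap V$, where $W$ is a subspace of $V_\Q$. There are countably many subspaces. We obtain mutually orthogonal projections $\Pi_W$ with
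$$\sum_W\Pi_W=1,\qquad F_v=\sum_{W\ni v}\Pi_W .$$
Put $\Pi=\Pi_{V_\Q}$. Let $\Pi_k$ be the projection onto the intersection of the ranges of the $E_{k!v}$, $v\in V$. In this intersection it suffices to let $v$ run through a basis of $V$, so $\Pi_k$ increases to $\Pi$. Since $\pi(\sigma)E_v\pi(\sigma)^{-1}=E_{\theta(\sigma)v}$, each $\Pi_k$ commutes with $\pi(\Sigma)$.

\medskip
\noindent\emph{Step 2: For $\sigma\in\Sigma$ and $v=w-\theta(\sigma)^{-1}w$ we have $\phi(\sigma)=\ip{\pi(\sigma)F_v\xi}{\xi}$.}
Conjugating an element of $\sigma V$ by the $n$-th power of $w$ multiplies it on the right by $nv$. Letting $n\to p$ gives
$$\ip{\pi(\sigma)a\xi}{\xi}=\ip{\pi(\sigma)aE_v\xi}{\xi}$$
for $a\in\pi(V)$, and hence for all $a\in\pi(V)''$. The choices $a=1$ and $a=F_v$ have the same right hand side.

\medskip
\noindent\emph{Step 3: Choice of a direction.}
Fix $\epsilon>0$. Choose $k$ such that $\eta=\Pi_k\xi$ satisfies $\|\Pi\xi-\eta\|<\epsilon$. Choose a finite set $\Wc$ of proper subspaces such that the sum of $\|\Pi_W\xi\|^2$ over all other proper subspaces is less than $\epsilon^2$.

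For $x\in\PP^1(\Q)$ the operator $N_x=\log\theta(\gamma_x)$ is nilpotent with a single Jordan block. The image of $N_x^m$ is the line $x^m\subset\Sym^m(\Q^2)$, and its kernel is the hyperplane $x\cdot\Sym^{m-1}(\Q^2)$. This hyperplane contains $y^m$ only if $y=x$. A nonzero vector lies in only finitely many of these hyperplanes, and a proper subspace contains only finitely many of these lines. We can therefore choose $x$ with
$$hx\ne x,\qquad N_x^mw\ne0,\qquad x^m\not\subset W\ \text{ for all }W\in\Wc .$$
Write $\gamma=\gamma_x$, $N=N_x$ and $g_b=\gamma^{-b}g\gamma^b$. The vector
$$v_b=w-\theta(g_b)^{-1}w=w-e^{-bN}\rho(h)^{-1}e^{bN}w$$
is a polynomial in $b$. Its coefficient of $b^{2m}$ is a nonzero multiple of $N^m\rho(h)^{-1}N^mw$, which by our choice is a nonzero vector on the line $x^m$. So for large $b$ the vector $v_b$ lies in no member of $\Wc$, and then $\|F_{v_b}\xi-\Pi\xi\|<\epsilon$. Step 2 now gives
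\begin{equation}\label{eq:approx}
\bigl|\phi(g_b)-\ip{\pi(g_b)\eta}{\eta}\bigr|\le2\epsilon\qquad\text{for all large }b .
\end{equation}

\medskip
\noindent\emph{Step 4: $\ip{\pi(g_b)\eta}{\eta}\to0$ as $b\to\infty$.}
We work on the invariant subspace $\Pi_k\Hc$. Let $V^*=\operatorname{Hom}(V,\R)$, and let $\widehat V=V^*/\operatorname{Hom}(V,\Z)$ be the dual torus. The group $\Sigma$ acts on both by duality. A bounded Borel function $F$ on $\widehat V$ acts on $\Pi_k\Hc$ by the spectral theorem, and $\pi(\sigma)^{-1}F\pi(\sigma)=F\circ\sigma$. Since $R_V=0$, the torsion points of $\widehat V$ have spectral measure zero.

Let $s\colon\widehat V\to V^*$ be the section with values in a half open fundamental cube centered at $0$. For a point $\chi\in\widehat V$ of infinite order, let $d_n(\chi)\in\PP(V^*)$ be the line through $s(nk!\,\chi)$. For $f\in C(\PP(V^*))$ define, in the weak operator topology,
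$$\Psi(f)=\lim_{n\to p}f\circ d_n .$$
The map $\Psi$ is linear, positive and unital. We claim that
\begin{equation}\label{eq:equiv}
\pi(\sigma)^{-1}\Psi(f)\pi(\sigma)=\Psi(f\circ\sigma)\qquad(\sigma\in\Sigma).
\end{equation}
Let $\mu$ be the spectral measure of any vector in $\Pi_k\Hc$. By the definition of $\Pi_k$, the maps $\chi\mapsto nk!\,\chi$ tend to $0$ in $\mu$-measure as $n\to p$. On a neighborhood of $0$ the section $s$ commutes with $\sigma$. Hence $d_n\circ\sigma=\sigma\circ d_n$ outside a set whose $\mu$-measure tends to $0$ as $n\to p$. This proves \eqref{eq:equiv}.

Let $z_y\in\PP(V^*)$ be the annihilator of $y\cdot\Sym^{m-1}(\Q^2)$. As $\gamma$ acts on $V^*$ by a single unipotent Jordan block, $\gamma^bz\to z_x$ for every $z\in\PP(V^*)$. Also $gz_x=z_{hx}\ne z_x$. Choose a continuous $f\colon\PP(V^*)\to[0,1]$ with $f(z_x)=1$ and $f(gz_x)=0$, and put $\eta_b=\pi(\gamma^b)\eta$. The functional $f'\mapsto\ip{\Psi(f')\eta}{\eta}$ is given by a finite measure. So \eqref{eq:equiv} and dominated convergence yield
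\begin{align*}
\|\Psi(1-f)\eta_b\|^2&\le\ip{\Psi((1-f)\circ\gamma^b)\eta}{\eta}\to0,\\
\|\Psi(f)\pi(g)\eta_b\|^2&\le\ip{\Psi(f\circ g\gamma^b)\eta}{\eta}\to0 .
\end{align*}
Consequently
$$\ip{\pi(g_b)\eta}{\eta}=\ip{\Psi(f)\pi(g)\eta_b}{\eta_b}+\ip{\pi(g)\eta_b}{\Psi(1-f)\eta_b}\to0 .$$

\medskip
\noindent\emph{Conclusion:} By \eqref{eq:approx} and Step 4, $\limsup_b|\phi(g_b)|\le2\epsilon$. Since $\gamma$ is a recurrent direction, $|\phi(g)|\le2\epsilon$. As $\epsilon$ was arbitrary, $\phi(g)=0$.
\end{proof}

Now let $\Gamma=\SL_n(\Z)$ with $n\ge3$, and let $e_{ij}$ be the elementary matrices. The transvections of $\Gamma$ are the conjugates of the matrices $e_{12}^a$, $a\ne0$. By Carter and Keller \cite{CK}, $\Gamma$ is a product of finitely many of the cyclic groups $\langle e_{ij}\rangle$, with repetitions allowed.

\begin{proof}[Proof of Corollary \ref{cor:sln}]
Let $\phi$ be the coefficient of $\xi$. The coefficient of $R_\Gamma\xi$ is profinite. By Lemma \ref{lem:component} we may thus assume that $R_\Gamma=0$, and we must show that $\phi$ vanishes off the center. Write $R_{ij}=R_{e_{ij}}$.

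\medskip
\noindent\emph{Step 1: The vector $R_u\xi$ is the same for all transvections $u$.}
Let $i,j,k$ be distinct. The group $\langle e_{ij},e_{ji}\rangle\cong\SL_2(\Z)$ normalizes both $\langle e_{ik},e_{jk}\rangle$ and $\langle e_{ki},e_{kj}\rangle$. Proposition \ref{prop:affine} gives
\begin{equation}\label{eq:sln}
\ip{\pi(e_{ij}^a)(1-R_{ik})\xi}{\xi}=\ip{\pi(e_{ij}^a)(1-R_{kj})\xi}{\xi}=0\qquad(a\ne0).
\end{equation}
By Lemma \ref{lem:average}, $R_{ij}\xi=R_{ik}\xi$ and $R_{ij}\xi=R_{kj}\xi$. So $R_{ij}\xi$ does not depend on $(i,j)$. For $\gamma\in\Gamma$ the same argument applies to the matrices $\gamma e_{ij}\gamma^{-1}$ and produces a common vector $\xi_\gamma$. Since $e_{ij}$ commutes with itself, $\xi_{\gamma e_{ij}}=\xi_\gamma$. The $e_{ij}$ generate $\Gamma$, so $\xi_\gamma$ does not depend on $\gamma$.

\medskip
\noindent\emph{Step 2: $\phi$ vanishes on transvections.}
The vector from Step 1 lies in the invariant subspace $\Hc_1=\bigcap_uR_u\Hc$, where $u$ runs over all transvections. On $\Hc_1$ each group $\pi(\langle e_{ij}\rangle)$ has compact closure in the unitary group with its strong topology. By bounded generation so does $\pi(\Gamma)$. Hence $\Hc_1$ is a direct sum of finite dimensional representations. In each of them the $e_{ij}$ have finite order, so the image of $\Gamma$ is finite, again by bounded generation. As $R_\Gamma=0$, we get $\Hc_1=0$. The claim now follows from \eqref{eq:sln} and its conjugates.

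\medskip
\noindent\emph{Step 3: $\phi$ vanishes off the center.}
Suppose that $\phi(\delta)\ne0$ with $\delta$ not central. Some transvection $z$ does not commute with $\delta$, and then none of its nontrivial powers does. By Lemma \ref{lem:comm}, $\phi(c)\ne0$ for some $c=[\delta,z^a]\ne e$. This element is a product of two transvections. As $n\ge3$, it fixes a primitive vector $x\in\Z^n$. Let $W<\Gamma$ be the group of matrices that fix $x$ and act trivially on $\Z^n/\Z x$. Its nontrivial elements are transvections, and it is normalized by $c$. If $c$ centralizes $W$, then $c$ acts trivially on $\Z^n/\Z x$, so $c\in W$. Otherwise choose $y\in W$ that does not commute with $c$. Then all $[c,y^b]$ with $b\ge1$ are nontrivial elements of $W$, and by Lemma \ref{lem:comm} the function $\phi$ is nonzero on one of them. Both cases contradict Step 2.
\end{proof}

\section{Zariski density and Fourier multipliers}\label{sec:mult}

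In this section we prove Theorem \ref{thm:mult}. Let $H$ be a connected, simple, adjoint group over $\C$, with Lie algebra $\fh$ and Killing form $\kappa$. We view $H$ as a matrix group. We will use the following form of the Skolem--Mahler--Lech theorem in the same way as \cite[Section 4]{GL}.

\begin{lemma}[{\cite[Thm.~7]{CS}}]\label{lem:sml}
Let $\gamma\in H$ be such that the Zariski closure of $\langle\gamma\rangle$ is connected. Then every infinite subset of $\langle\gamma\rangle$ has the same Zariski closure as $\langle\gamma\rangle$.
\end{lemma}

Write $[g,y_1,\dots,y_r]=[[g,y_1,\dots,y_{r-1}],y_r]$ for iterated commutators.

\begin{lemma}\label{lem:pairs}
Let $g,h\in H\setminus\{e\}$. Suppose that $[g,y_1,\dots,y_r]$ commutes with $[h,y_1,\dots,y_r]$ for all $r\ge1$ and all $y_1,\dots,y_r\in H$. Then $g=h$.
\end{lemma}

\begin{proof}
Put $D_g=1-\Ad(g^{-1})$ and $y_i=\exp(t_iY_i)$. The matrix $[g,y_1,\dots,y_r]-1$ is analytic in $t_1,\dots,t_r$ and vanishes when some $t_i=0$. Its quotient by $t_1\cdots t_r$ takes the value $[\cdots[D_gY_1,Y_2],\dots,Y_r]$ at the origin. Fix $Y\in\fh$ and put $X_1=D_gY$, $X_2=D_hY$. The hypothesis gives
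\begin{equation}\label{eq:words}
[wX_1,wX_2]=0\qquad\text{for every product $w$ of operators in }\ad(\fh).
\end{equation}

We first show that $X_1$ and $X_2$ are linearly dependent. Let $B^{\pm}$ be opposite Borel subgroups, and let $(E,J,F)$ be an $\mathfrak{sl}_2$-triple for the highest root. The eigenvalues of $\ad J$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are $\C E$ and $\C F$. So $4^{-k}(\ad J)^{2k}$ converges to the projection
$$X\mapsto\frac{\kappa(X,F)E+\kappa(X,E)F}{\kappa(E,F)} .$$
Thus \eqref{eq:words} implies that the bilinear form
$$\beta(A,A')=\kappa(X_1,A)\kappa(X_2,A')-\kappa(X_1,A')\kappa(X_2,A)$$
vanishes at $(E,F)$. The same holds for every conjugate triple. Now $B^+$ preserves $\C E$ and $B^-$ preserves $\C F$. Hence $\beta(\Ad(y)E,\Ad(yb)F)=0$ for all $y\in H$ and $b\in B^+B^-$, and by density for all $b\in H$. The orbits of $E$ and of $F$ each span $\fh$, so $\beta=0$. This means that $X_1$ and $X_2$ are dependent.

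The operator $D=D_g$ is nonzero because $H$ is adjoint. Its rank is not one, since otherwise $\Ad(g^{-1})$ would be an orthogonal reflection for $\kappa$, of determinant $-1$. Fix $Y$ with $DY\ne0$, and write $D_hY=cDY$. If $DY'\notin\C\,DY$, then linear dependence at $Y'$ and at $Y+Y'$ forces $D_hY'=cDY'$. Such vectors $Y'$ are dense, so $D_h=cD$. Here $c\ne0$ because $h\ne e$.

Suppose that $c\ne1$. The fact that $1-D$ is an automorphism of $\fh$ reads
$$D[X,Y]=[DX,Y]+[X,DY]-[DX,DY].$$
The same identity holds for $cD$. Comparing the two, we see that the image of $D$ is abelian and that $D$ is a derivation. So $D=\ad Z$ with $Z\ne0$. If $Z$ is nilpotent, the image contains $Z$ and the semisimple element of an $\mathfrak{sl}_2$-triple through $Z$, and these do not commute. Otherwise $[Z,X]=aX$ for some $a\ne0$ and $X\ne0$. Choose $X'$ in the generalized eigenspace for $-a$ with $\kappa(X,X')\ne0$. Both $X$ and $X'$ lie in the image of $D$, while $\kappa(Z,[X,X'])=a\kappa(X,X')\ne0$. In either case we have a contradiction. Hence $c=1$ and $g=h$.
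\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Following \cite[Section 2]{AGHJ}, put
$$\psi(g,h)=\tau\bigl(T(\lambda(g))\lambda(h)^*\bigr).$$
Complete positivity of $T$ makes $\psi$ positive definite on $\Gamma\times\Gamma$. The function attached to $\gamma\cdot T$ is $\psi^{(\gamma,\gamma)}$, so every $(\gamma,\gamma)$ is a recurrent direction for $\psi$. Let $\Omega$ be the set where $\psi\ne0$. It suffices to show that $\Omega$ lies in the diagonal, for then $T=T_\phi$ with $\phi(g)=\psi(g,g)$, and $\phi$ is a boomerang.

Observe that if $(a,b)\in\Omega$, then $b$ commutes with a positive power of $a$. Indeed $\psi(a,a^{-n_i}ba^{n_i})\to\psi(a,b)\ne0$ along some sequence, while $\psi(a,\cdot)\in\ell^2(\Gamma)$. So the elements $a^{-n}ba^n$ are not all distinct.

Let $(g,h)\in\Omega$. Since $T$ is unital and trace preserving, $g=e$ if and only if $h=e$. Assume that both are nontrivial. By \cite[Thm.~3]{Tits} there is a finitely generated Zariski dense subgroup $\Lambda<\Gamma$, and we may assume that it contains $g$ and $h$. By \cite[Thm.~6.11]{Rag72}, $\Lambda$ has a normal subgroup $\Lambda_0$ of finite index that is neat, meaning that the eigenvalues of each of its elements generate a torsion free group. For $\gamma\in\Lambda_0$ the Zariski closure of $\langle\gamma\rangle$ is then connected. In particular $\gamma$ has the same centralizer as each of its positive powers. By the previous paragraph, the Zariski closure $\mathcal X$ of $\Omega\cap(\Lambda_0\times\Lambda_0)$ in $H\times H$ consists of commuting pairs.

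For $y\in H$ let $c_y(a,b)=([a,y],[b,y])$. Fix $(a,b)\in\Omega\cap(\Lambda\times\Lambda)$ and consider the Zariski closed set $\{y\in H\mid c_y(a,b)\in\mathcal X\}$. If $e\ne\gamma\in\Lambda_0$, then Lemma \ref{lem:comm} and the normality of $\Lambda_0$ show that this set contains infinitely many powers of $\gamma$. By Lemma \ref{lem:sml} it contains $\gamma$. As $\Lambda_0$ is Zariski dense, the set is all of $H$.

It follows that $c_y(g,h)\in\mathcal X$ and $c_y(\mathcal X)\subset\mathcal X$ for all $y\in H$. So Lemma \ref{lem:pairs} applies, and $g=h$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\K$, $S$, $\G$ and $\Gamma$ be as in Theorem \ref{thm:main}, with a fixed $\K$-embedding of $\G$ in a general linear group. Put $G=\G(\K)$ and $\fg=\mathrm{Lie}(\G)(\K)$. Let $\Oc$ be the ring of integers of $\K$ and
$$\Gamma_0=\Gamma\cap\G(\Oc).$$
This group has finite index in $\G(\Oc)$ and is commensurated by $G$. It is a lattice in a product of simple Lie groups of rank at least two. Hence it is finitely generated, and it and its finite index subgroups have property (T); see \cite{BHV}.

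Parabolic subgroups, their Levi factors and their unipotent radicals are always defined over $\K$, and we identify them with their groups of $\K$-points. By a \emph{torus} we mean a maximal $\K$-split torus of $\G$. A \emph{maximal unipotent subgroup} is the unipotent radical of a minimal parabolic subgroup.

\subsection{Some structure theory}
Let $\T$ be a torus and $\Phi$ its relative root system. This system is irreducible, of rank at least two, and possibly not reduced. Let $\fg_\alpha\subset\fg$ be the root spaces and $U_\alpha=\exp(\fg_\alpha+\fg_{2\alpha})$ the root groups. A root is \emph{long} if it has maximal length. If $\alpha$ is long, then $U_\alpha=\exp\fg_\alpha$ is abelian, and $|\ip{\mu}{\alpha^\vee}|\le1$ for all roots $\mu\ne\pm\alpha$. A \emph{long root group} is a group $U_\alpha$ with $\alpha$ long, for any choice of torus. Its nontrivial elements are \emph{long root elements}.

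We use the following standard facts; see \cite{BT} for the structure of $G$ and \cite{Borel} for arithmetic groups.

\begin{enumerate}
\item[(F1)] All tori are conjugate under $G$. Any two minimal parabolic subgroups contain a common torus. Every unipotent element lies in a maximal unipotent subgroup, and the root groups of two non-proportional roots lie in a common one. The group $G$ is generated by the $U_\alpha$ and the normalizer of $\T$.
\item[(F2)] The center of a maximal unipotent subgroup is the root group of the highest root. Hence any two long root groups are root groups for a common torus.
\item[(F3)] Every nonzero $X\in\fg_\mu$ belongs to an $\mathfrak{sl}_2$-triple $(X,J,X^-)$ with $X^-\in\fg_{-\mu}$, where $\ad J$ acts on $\fg_\nu$ by the scalar $\ip{\nu}{\mu^\vee}$. Let $\nu$ be a root not proportional to $\mu$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad X$ is injective on $\fg_\nu$ if $\ip{\nu}{\mu^\vee}<0$, and $\fg_\nu=[X,\fg_{\nu-\mu}]$ if $\ip{\nu}{\mu^\vee}>0$.
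\item[(F4)] Every unipotent element of $G$ has a positive power in $\Gamma_0$. There are finitely many $\Gamma_0$-conjugacy classes of parabolic subgroups. If $P=MU$ is a Levi decomposition, then $U\cap\Gamma_0$ is finitely generated and $(M\cap\Gamma_0)(U\cap\Gamma_0)$ has finite index in $P\cap\Gamma_0$.
\end{enumerate}

We also need Raghunathan's generation theorem. It applies to $\Gamma_0$ as well as to $\Gamma$.

\begin{theorem}[\cite{Rag92}; see also \cite{Venky}]\label{thm:rag}
Let $U^+$ and $U^-$ be the unipotent radicals of two opposite minimal parabolic subgroups. A subgroup of $\Gamma$ that contains finite index subgroups of $U^+\cap\Gamma$ and of $U^-\cap\Gamma$ has finite index in $\Gamma$.
\end{theorem}

The role of bounded generation is taken over by the next theorem, which is proved in Section \ref{sec:rational}.

\begin{theorem}\label{thm:rational}
Let $\xi$ be a vector in a unitary representation of $\Gamma_0$. If $R_u\xi=\xi$ for every long root element $u\in\Gamma_0$, then $R_{\Gamma_0}\xi=\xi$.
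\end{theorem}

Until the end of Subsection \ref{sec:arith}, $\phi$ is the coefficient of a vector $\xi$ in a unitary representation $(\pi,\Hc)$ of $\Gamma$, and we only assume that
\begin{equation}\label{eq:U}
\text{every unipotent element of $\Gamma_0$ is a recurrent direction for $\phi$.}
\end{equation}

\subsection{The commutator argument}
With Lemma \ref{lem:comm} at hand, the argument of \cite[Section 5]{GL} for subgroups adapts to the support of $\phi$.

\begin{lemma}\label{lem:descent}
If $\phi(\delta)\ne0$ for some noncentral $\delta\in\Gamma$, then $\phi(u)\ne0$ for some long root element $u\in\Gamma_0$.
\end{lemma}

\begin{proof}
The intersection of the normalizers in $\G$ of the Lie algebras of all long root groups is a proper algebraic subgroup. It is normalized by the Zariski dense group $G$, so it is central. Hence some long root group is not normalized by $\delta$. By (F2) we can write this group as $U_\alpha$, with $\delta^{-1}U_\alpha\delta=U_\beta$ for a long root $\beta\ne\alpha$ of the same torus. Choose $e\ne z\in U_\alpha\cap\Gamma_0$ such that $y=\delta^{-1}z\delta\in\Gamma_0$. By Lemma \ref{lem:comm}, after replacing $z$ by a power we have $\phi(c)\ne0$ for
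$$c=[\delta,z]=y^{-1}z\in\Gamma_0 .$$

If $\beta\ne-\alpha$, then $c$ is unipotent and nontrivial. Suppose that $\beta=-\alpha$. As $\Phi$ is irreducible of rank at least two, there is a root $\mu$, not proportional to $\alpha$, with $\ip{\mu}{\alpha^\vee}=1$. Take $0\ne X\in\fg_\mu$ with $x=\exp X\in\Gamma_0$. Then $\Ad(z)X=X$, because $\mu+\alpha$ is not a root, while $\Ad(y)X\ne X$ by (F3). So $\Ad(c)X\ne X$, and $[c,x^n]\ne e$ for all $n\ge1$. Choose a linear functional $f$ with $f(\alpha)=0<f(\mu)$. The unipotent group $\exp\bigl(\bigoplus_{f(\nu)>0}\fg_\nu\bigr)$ contains $x$ and is normalized by $c$, so it contains all $[c,x^n]$. Apply Lemma \ref{lem:comm} again and replace $c$ by a suitable $[c,x^n]$.

In both cases we have found a nontrivial unipotent $c\in\Gamma_0$ with $\phi(c)\ne0$. It lies in a maximal unipotent subgroup $U$. If $c$ is not central in $U$, choose $x\in U$ that does not commute with $c$. Taking logarithms shows that no nontrivial power of $x$ commutes with $c$, so we may assume that $x\in\Gamma_0$. By Lemma \ref{lem:comm} we can replace $c$ by some $[c,x^n]\ne e$, which lies deeper in the lower central series of $U$. After finitely many steps $c$ is central in $U$, and then it is a long root element by (F2).
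\end{proof}

\subsection{Linked roots}
We first transfer Proposition \ref{prop:affine} to $\Gamma_0$.

\begin{lemma}\label{lem:string}
Let $\beta$ be a long root and $\mu$ a root not proportional to $\beta$, with $m=\ip{\beta}{\mu^\vee}\ge1$. Assume that $\fa=\bigoplus_{j=0}^m\fg_{\beta-j\mu}$ is abelian. Let $g\in\Gamma_0\cap\exp(X)\exp(\fa)$, where $0\ne X\in\fg_\mu$, and let $e\ne v\in U_\beta\cap\Gamma_0$. Then $\ip{\pi(g)(1-R_v)\xi}{\xi}=0$.
\end{lemma}

\begin{proof}
The triple $(X,J,X^-)$ from (F3) integrates to a homomorphism $\iota\colon\SL_2(\Q)\to G$. As $\beta+\mu$ is longer than $\beta$, it is not a root. So $\log v$ is a highest weight vector of weight $m$. The $\Q$-span $\fv\subset\fa$ of the vectors $(\ad X^-)^j\log v$ is therefore invariant under $\iota(\SL_2(\Q))$ and isomorphic to $\Sym^m(\Q^2)$.

The roots $\beta-j\mu$ lie in an open half space, so $\exp\fa$ is an abelian unipotent group. By (F4), $V=\exp(\fv)\cap\Gamma_0$ is free abelian of rank $m+1$, and the logarithm identifies $V\otimes\Q$ with $\fv$. Let $\Sigma$ be the normalizer of $V$ in $\Gamma_0$. It contains a positive power of $\iota(u)$ for every unipotent $u\in\SL_2(\Q)$. It also contains $g$, which acts on $\fv$ as $\Ad(\exp X)$. By \eqref{eq:U}, the hypotheses of Proposition \ref{prop:affine} hold.
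\end{proof}

Call two long roots $\alpha,\beta$ \emph{linked} if either $\ip{\beta}{\alpha^\vee}=1$, or they are orthogonal and $(\beta-\alpha)/2$ is a root. This relation is symmetric. If $\alpha$ and $\beta$ are linked, then $\alpha+\beta$ is too long to be a root, so $U_\alpha$ and $U_\beta$ commute.

\begin{lemma}\label{lem:linked}
Let $\alpha,\beta$ be linked, and let $u\in U_\alpha\cap\Gamma_0$ and $v\in U_\beta\cap\Gamma_0$ be nontrivial. Then $\ip{\pi(u)(1-R_v)\xi}{\xi}=0$.
\end{lemma}

\begin{proof}
Suppose first that $\ip{\beta}{\alpha^\vee}=1$. The space $\fg_\beta+\fg_{\beta-\alpha}$ is abelian, since $2\beta$, $2\beta-\alpha$ and $2\beta-2\alpha$ are all longer than $\beta$. So Lemma \ref{lem:string} applies with $\mu=\alpha$ and $g=u$.

In the second case write $\beta=2e_1$ and $\alpha=2e_2$. All four vectors $\pm e_1\pm e_2$ are roots. Comparing lengths as before, we see that
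$$\fa=\fg_{2e_1}+\fg_{e_1-e_2}+\fg_{-2e_2}\qquad\text{and}\qquad\fa'=\fg_{2e_1}+\fg_{e_1+e_2}+\fg_{2e_2}$$
are abelian. Let $C$ be the centralizer of $v$ in $\Gamma_0$. The function $\psi(g)=\ip{\pi(g)(1-R_v)\xi}{\xi}$ is positive definite on $C$. By Lemma \ref{lem:component}, the unipotent elements of $C$ are recurrent directions for $\psi$.

Put $A=\log u$, and choose $0\ne Y\in\fg_{e_1-e_2}$ with $y=\exp Y\in\Gamma_0$. Both $u$ and $y$ lie in $C$. A computation in $\fa'$ gives
$$[u,y^n]=\exp\bigl(\Ad(y^{-n})A-A\bigr)=\exp\bigl(n[A,Y]\bigr)\,\exp\Bigl(\frac{n^2}{2}[Y,[Y,A]]\Bigr).$$
By (F3), $[A,Y]$ is a nonzero element of $\fg_{e_1+e_2}$. The last factor lies in $U_\beta\subset\exp\fa$. Lemma \ref{lem:string}, with $\mu=e_1+e_2$ and $m=2$, shows that $\psi([u,y^n])=0$ for all $n\ge1$. By Lemma \ref{lem:comm}, $\psi(u)=0$.
\end{proof}

\begin{proposition}\label{prop:common}
There is a vector $\xi_1$ such that $R_u\xi=\xi_1$ and $\phi(u)=\ip{\pi(u)\xi_1}{\xi}$ for every long root element $u\in\Gamma_0$.
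\end{proposition}

\begin{proof}
The graph of the linking relation on the long roots of $\Phi$ is connected. In types $C_n$ and $BC_n$ with $n\ge2$, including $B_2=C_2$, the long roots are the $\pm2e_i$, and $\pm2e_i$ is linked to $\pm2e_j$ whenever $i\ne j$. In all other types the long roots form an irreducible simply laced system of rank at least two. In such a system any two non-orthogonal roots lie in a subsystem of type $A_2$, whose six roots form a cycle of linked roots. Irreducibility then gives connectedness.

By Lemmas \ref{lem:linked} and \ref{lem:average}, $R_u\xi=R_v\xi$ whenever $u,v\in\Gamma_0$ are nontrivial elements of linked root groups. By connectedness the same holds for any two long root elements of $\Gamma_0$ attached to one torus, including two elements of the same root group. By (F2) this covers all pairs. The formula for $\phi(u)$ is now Lemma \ref{lem:linked}.
\end{proof}

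\subsection{The arithmetic case}\label{sec:arith}

\begin{proposition}\label{prop:arith}
Under assumption \eqref{eq:U}, the coefficient of $(1-R_{\Gamma_0})\xi$ is supported on the center of $\Gamma$.
\end{proposition}

\begin{proof}
Since $\Gamma$ commensurates $\Gamma_0$, the space $(1-R_{\Gamma_0})\Hc$ is $\Gamma$-invariant. By Lemma \ref{lem:component}, the coefficient of $(1-R_{\Gamma_0})\xi$ again satisfies \eqref{eq:U}. So we may assume that $R_{\Gamma_0}=0$. The vector $\xi_1$ of Proposition \ref{prop:common} is fixed by $R_u$ for every long root element $u\in\Gamma_0$. By Theorem \ref{thm:rational} it is zero. Hence $\phi$ vanishes on all long root elements of $\Gamma_0$, and Lemma \ref{lem:descent} completes the proof.
\end{proof}

If $S$ consists of the Archimedean places, then $[\Gamma:\Gamma_0]<\infty$ and $R_{\Gamma_0}=R_\Gamma$. The coefficient of $R_\Gamma\xi$ is profinite. Together with Example \ref{eg:boom}(\ref{itm:easy}), this proves Theorem \ref{thm:main} in that case, including its last sentence.

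\subsection{\texorpdfstring{The $S$-arithmetic case}{The S-arithmetic case}}
For general $S$, Theorem \ref{thm:main} follows in the same way from the next proposition.

\begin{proposition}\label{prop:S}
If the coefficient $\phi$ of $\xi$ is a boomerang, then $R_{\Gamma_0}\xi=R_\Gamma\xi$. In particular, the coefficient of $(1-R_\Gamma)\xi$ is supported on the center.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:arith}, the coefficient of $R_{\Gamma_0}\xi$ differs from $\phi$ by a conjugation invariant function, so it is a boomerang. Passing to the cyclic subspace of $R_{\Gamma_0}\xi$, we may assume that $\xi$ is cyclic and $R_{\Gamma_0}=1$. We must show that $R_\Gamma=1$.

By the finiteness of the class number, $\Oc_S=\Oc[1/s]$ for some nonzero $s\in\Oc$. Let $X\in\fg_\alpha$ be a root vector of any torus $\T$, and write $x(r)=\exp(rX)$ for $r\in\K$. Given a finite index subgroup $\Gamma'<\Gamma_0$, all sufficiently divisible integers $M\ge1$ satisfy
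\begin{equation}\label{eq:M}
x(M\Oc)\subset\Gamma',\qquad x(M\Oc_S)\subset\Gamma .
\end{equation}

\medskip
\noindent\emph{Step 1: For every $\eta\in\Hc$, every $X$ as above and every $\epsilon>0$, there is $M$ such that $x(M\Oc_S)$ lies in $\Gamma$ and moves $\eta$ by at most $\epsilon$.}
The vectors with this property form a closed subspace. It is $\Gamma$-invariant, because we allow all tori. So it suffices to treat $\eta=\xi$. Choose a finite index subgroup $\Gamma'<\Gamma_0$ that moves $\xi$ by at most $\epsilon$, and choose $M$ as in \eqref{eq:M}. Let $\varpi$ be a cocharacter of $\T$ with $c=\ip{\alpha}{\varpi}>0$. Since $s$ is a unit in $\Oc_S$, the element $t=\varpi(s^{-j})$ lies in $\Gamma$ for some $j\ge1$. For $r\in M\Oc_S$ and all large $n$ we have
$$t^{-n}x(r)t^n=x(s^{cjn}r)\in x(M\Oc)\subset\Gamma' .$$
Now $\|\pi(g)\xi-\xi\|^2=2\phi(e)-2\operatorname{Re}\phi(g)$ for all $g$, and $t$ is a recurrent direction. So $\|\pi(x(r))\xi-\xi\|\le\epsilon$.

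\medskip
\noindent\emph{Step 2: A vector $\eta$ with finite $\Gamma_0$-orbit has finite $\Gamma$-orbit.}
Let $\Delta$ be the stabilizer of $\eta$ in $\Gamma$. Given $X$, choose $M$ as in \eqref{eq:M} for $\Gamma'=\Delta\cap\Gamma_0$. For every integer $M'\ge1$ the ring $\Oc_S/M'\Oc_S$ is finite, so in this ring $s^{-1}$ is a power of $s$. Thus $\Oc_S=\Oc+M'\Oc_S$, and
$$x(M\Oc_S)=x(MM'\Oc_S)\,x(M\Oc).$$
The second factor fixes $\eta$. By Step 1, for suitable $M'$ the first factor moves $\eta$ arbitrarily little. Hence $x(M\Oc_S)\subset\Delta$.

Let $U$ be a maximal unipotent subgroup. List its roots $\alpha_1,\dots,\alpha_l$ by nondecreasing height, and put $U_i=\exp\bigl(\bigoplus_{j\ge i}\fg_{\alpha_j}\bigr)$. These groups are normal in $U$, and $U_i/U_{i+1}\cong\fg_{\alpha_i}$. The image of $U_i\cap\Gamma$ in this quotient lies in a finitely generated $\Oc_S$-module, because the logarithm is a polynomial. The image of $U_i\cap\Delta$ contains an $\Oc_S$-module of full rank, by the previous paragraph. So the second image has finite index in the first. It follows that $[U\cap\Gamma:U\cap\Delta]<\infty$. By Theorem \ref{thm:rag}, $[\Gamma:\Delta]<\infty$.
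\end{proof}

\subsection{Maps, subalgebras and representations}

\begin{proof}[Proof of Corollary \ref{cor:ucp}]
The group $\Gamma$ is Zariski dense in $\G$ and has trivial center. So it embeds as a Zariski dense subgroup in the complex points of the adjoint group of $\G$. By Theorem \ref{thm:mult}, the boomerang maps are exactly the $T_\psi$ with $\psi$ a normalized boomerang function. By Theorem \ref{thm:main}, these functions are the $\psi=(1-t)\delta_e+t\phi$ with $\phi$ normalized and profinite. Since $T_{\delta_e}=\tau(\cdot)1$, this proves (1).

If such a $T_\psi$ is a conditional expectation, then $\psi^2=\psi$. So $\psi$ is the indicator function of a subgroup $\Delta$, and the range of $T_\psi$ is $L(\Delta)$. If $\Delta$ is nontrivial, then $\psi(g)=1$ for some $g\ne e$, which forces $t=1$. Then $\psi$ is profinite, so it does not vanish anywhere on some finite index subgroup, and $[\Gamma:\Delta]<\infty$. Conversely, the algebras listed in (2) have finite orbits, so they are boomerangs.
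\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
Since $M$ is a factor, $\pi$ is quasi-equivalent to every nonzero subrepresentation of the GNS representation of $\phi=\omega\circ\pi$. Write $\phi=c\,\delta_e+\phi_f$ as in Theorem \ref{thm:main}. The GNS representation of each summand is contained in that of $\phi$. If $c>0$, then $\pi$ is quasi-equivalent to the regular representation. Otherwise it is quasi-equivalent to a representation with finite image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
By Example \ref{eg:boom}(\ref{itm:vector}) and Proposition \ref{prop:S}, the coefficient of $\xi'=(1-R_\Gamma)\xi$ is supported on the finite center of $\Gamma$. So for $\gamma$ of infinite order and $n\ge1$,
$$\|\pi(\gamma^n)\xi-\xi\|\ge\|\pi(\gamma^n)\xi'-\xi'\|=\sqrt2\,\|\xi'\| .$$
Hence $\xi'=0$.
\end{proof}

\section{Representations with rational unipotent spectrum}\label{sec:rational}

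It remains to prove Theorem \ref{thm:rational}. We show that deep enough unipotent subgroups almost fix the whole orbit of $\xi$. This allows us to average the coefficient of $\xi$ to a trace. Once a trace is available, fixed subspaces can be intersected, as in the theory of characters \cite{Bekka}.

\subsection{Saturated sets}
We use three standard properties of nilpotent groups; see \cite[Chapter II]{Rag72} for the Malcev correspondence.

\begin{enumerate}
\item[(N1)] Let $X_1,\dots,X_d$ lie in the Lie algebra of a unipotent group. The group generated by $\exp X_1,\dots,\exp X_d$ contains a positive power of $\exp Y$ for every $Y$ in the Lie algebra over $\Q$ generated by the $X_i$.
\item[(N2)] A subgroup of a finitely generated nilpotent group that contains a positive power of every element has finite index.
\item[(N3)] There is a constant $r(c,d)$ such that, in a nilpotent group of class at most $c$ generated by $x_1,\dots,x_d$, every element is a product of at most $r(c,d)$ powers of the $x_i$.
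\end{enumerate}

Property (N3) follows by induction on $c$. The $c$-th term of the lower central series is central and generated by the elements $[x_{i_1},\dots,x_{i_c}]$, and the $k$-th power of such an element is $[x_{i_1}^k,x_{i_2},\dots,x_{i_c}]$.

\begin{definition}
A set $\Tc$ of nilpotent elements of $\fg$ is \emph{saturated} if $\Tc\cap\fu$ is a Lie subalgebra over $\Q$ whenever $\fu$ is the Lie algebra of a maximal unipotent subgroup.
\end{definition}

\begin{lemma}\label{lem:saturated}
A saturated set $\Tc$ contains all nilpotent elements of $\fg$ in each of the following cases.
\begin{enumerate}[(a)]
\item It contains the logarithms of all long root elements.
\item It contains the Lie algebras $\fu^+$ and $\fu^-$ of the unipotent radicals of two opposite proper parabolic subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a torus \emph{good} if all its root spaces lie in $\Tc$. In that case $\Tc$ contains the Lie algebra of the unipotent radical of every parabolic subgroup that contains the torus. By (F1) it suffices to show that all tori are good.

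(a) Intersections of saturated sets are saturated. So we may take $\Tc$ to be the smallest saturated set containing the given elements, and then it is $\Ad(G)$-invariant. For a maximal unipotent subgroup $U$, the $\Q$-space $\Tc\cap\fu$ is invariant under $\Ad(U)$, and hence under $\ad(\fu)$.

Fix a torus and suppose that $\fg_\nu\subset\Tc$. Conjugating by a Weyl element gives $\fg_{-\nu}\subset\Tc$. Let $\mu$ be a root that is neither proportional nor orthogonal to $\nu$. Changing the sign of $\nu$, we may assume that $\ip{\mu}{\nu^\vee}>0$. Then $\fg_\mu=[\fg_\nu,\fg_{\mu-\nu}]$ by (F3). The roots $\nu$ and $\mu-\nu$ are not proportional, so their root spaces lie in a common $\fu$. Therefore $\fg_\mu\subset\Tc$. As $\Phi$ is irreducible of rank at least two, every root is reached from a long root by a chain of such steps.

(b) Let $M$ be the common Levi factor. We claim that every torus contained in $M$ is good. The subspace $\fu^++\fu^-+[\fu^+,\fu^-]$ is a nonzero ideal of $\fg$, so it equals $\fg$. Thus for a root $\alpha$ of $M$, the space $\fg_\alpha$ is the sum of the spaces $[\fg_\beta,\fg_{\alpha-\beta}]$ with $\fg_\beta\subset\fu^+$ and $\fg_{\alpha-\beta}\subset\fu^-$. Here $\beta$ and $\alpha-\beta$ are not proportional, since otherwise $\beta$ would be a multiple of $\alpha$ and hence a root of $M$. By saturation each of these spaces lies in $\Tc$, and so does their sum. This proves the claim.

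Now let $\T$ be any good torus and $x\in U_\alpha$ an element of one of its root groups. As the rank is at least two, some nonzero linear functional on the span of $\Phi$ vanishes at $\alpha$. It defines two opposite proper parabolic subgroups whose common Levi factor contains $\T$ and $x$. The Lie algebras of their unipotent radicals lie in $\Tc$. By the claim, $x\T x^{-1}$ is good. Applying this to good conjugates of $\T$, we see that the set $\{g\in G\mid g\T g^{-1}\text{ is good}\}$ is stable under right multiplication by the root groups of $\T$. It is also stable under right multiplication by the normalizer of $\T$. By (F1) it equals $G$.
\end{proof}

\subsection{Bounded generation by parabolic subgroups}
The next lemma is a weak form of a theorem of Morris \cite{Morris}. We include its short proof.

\begin{lemma}\label{lem:bounded}
There are proper parabolic subgroups $P_i=M_iU_i^+$, $1\le i\le q$, a finite set $F\subset\Gamma_0$ and an integer $r$ such that $\Gamma_0=B^r$, where
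$$B=F\cup\bigcup_i(M_i\cap\Gamma_0)\cup\bigcup_i(U_i^+\cap\Gamma_0).$$
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the proper parabolic subgroups and whose edges are given by inclusion. It is the $1$-skeleton of the barycentric subdivision of the Tits building. Since $\rk_\K\G\ge2$, it is connected and has finite diameter $d$. A parabolic subgroup is contained in only finitely many others, so by (F4) the group $\Gamma_0$ has finitely many orbits of edges. Choose vertices $P_1,\dots,P_q$ such that every edge is a translate of an edge between two of them. Whenever $P_j\in\Gamma_0\cdot P_i$, fix $f_{ij}\in\Gamma_0$ with $f_{ij}\cdot P_i=P_j$.

Given $\gamma\in\Gamma_0$, join $P_1$ to $\gamma\cdot P_1$ by a path of length $l\le d$. Let $\gamma_k\in\Gamma_0$ carry one of the chosen edges to the $k$-th edge of the path, and put $\gamma_0=e$, $\gamma_{l+1}=\gamma$. For each $0\le k\le l$ there are $i,j$ with $\gamma_{k+1}\cdot P_i=\gamma_k\cdot P_j$. Parabolic subgroups are self-normalizing, so $\gamma_k^{-1}\gamma_{k+1}\in f_{ij}(P_i\cap\Gamma_0)$. The product of these $l+1$ elements is $\gamma$. The last assertion of (F4) finishes the proof.
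\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}
The vector $(1-R_{\Gamma_0})\xi$ satisfies the same hypothesis as $\xi$. So we may assume that $R_{\Gamma_0}=0$ and $\|\xi\|=1$, and we seek a contradiction. Let $U_i^-$ be the unipotent radical opposite to $U_i^+$ with respect to $M_i$.

For a nonempty set $A$ of unit vectors and $g\in\Gamma_0$ put
$$\ell_A(g)=\sup_{\eta\in A}\|\pi(g)\eta-\eta\| .$$
This function is symmetric and subadditive, and $\ell_{\pi(\gamma)A}(g)=\ell_A(\gamma^{-1}g\gamma)$. Call a nilpotent $X\in\fg$ \emph{$A$-small} if for every $\epsilon>0$ there is $n\ge1$ such that $\exp(nX)\in\Gamma_0$ and $\ell_A\le\epsilon$ on $\langle\exp(nX)\rangle$. Call $A$ \emph{uniform} if all nilpotent elements are $A$-small.

\medskip
\noindent\emph{Step 1: The $A$-small elements form a saturated set. If $A$ is uniform, $U$ is the unipotent radical of a parabolic subgroup and $\epsilon>0$, then $\ell_A\le\epsilon$ on some characteristic finite index subgroup of $U\cap\Gamma_0$.}

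Let $X_1,\dots,X_d$ be $A$-small elements in the Lie algebra of a unipotent group $U$ of class $c$. Choose $x_i=\exp(n_iX_i)\in\Gamma_0$ such that $\ell_A\le\epsilon/r(c,d)$ on each $\langle x_i\rangle$. By (N3), $\ell_A\le\epsilon$ on $\langle x_1,\dots,x_d\rangle$. The first assertion now follows from (N1). For the second, let the $X_i$ be a $\Q$-basis of the Lie algebra of $U$. By (N1) and (N2), the $x_i$ generate a subgroup of finite index in the finitely generated group $U\cap\Gamma_0$. It contains a characteristic subgroup of finite index.

\medskip
\noindent\emph{Step 2: The orbit $\pi(\Gamma_0)\xi$ is uniform.}

By hypothesis, the logarithms of long root elements are $\{\xi\}$-small. So $\{\xi\}$ is uniform, by Step 1 and Lemma \ref{lem:saturated}(a). By Lemma \ref{lem:bounded} it suffices to prove that $\pi(B)A$ is uniform whenever $A$ is. Translates and finite unions of uniform sets are uniform, which leaves two cases.

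Let $A'=\pi(U_i^+\cap\Gamma_0)A$ and $\epsilon>0$. By Step 1 there is a finite set $F'\subset\Gamma_0$ such that every vector of $A'$ is within $\epsilon$ of the uniform set $\pi(F')A$. Then $\ell_{A'}\le\ell_{\pi(F')A}+2\epsilon$. As $\epsilon$ is arbitrary, $A'$ is uniform.

Let $A'=\pi(M_i\cap\Gamma_0)A$ and $\epsilon>0$. The subgroups of $U_i^\pm\cap\Gamma_0$ given by Step 1 are normalized by $M_i\cap\Gamma_0$, so $\ell_{A'}\le\epsilon$ on them. Hence the Lie algebras of $U_i^\pm$ consist of $A'$-small elements. By Lemma \ref{lem:saturated}(b), $A'$ is uniform.

\medskip
From now on let $\ell=\ell_{\pi(\Gamma_0)\xi}$. This function is conjugation invariant, so $\ell(g^{-1}h)$ is a bi-invariant pseudometric on $\Gamma_0$. For such a pseudometric, products of totally bounded sets are totally bounded. By Steps 1 and 2, the groups $U_i^\pm\cap\Gamma_0$ are totally bounded.

\medskip
\noindent\emph{Step 3: There is a finite index normal subgroup $\Gamma_1$ of $\Gamma_0$ whose elements have totally bounded $\Gamma_0$-conjugacy classes.}

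Let $\Delta_i$ be the group generated by $U_i^+\cap\Gamma_0$ and $U_i^-\cap\Gamma_0$. By (N1), the nilpotent $X$ for which $\Delta_i$ contains a positive power of $\exp X$ form a saturated set. By Lemma \ref{lem:saturated}(b), this set contains every nilpotent element. So $[\Gamma_0:\Delta_i]<\infty$, by (N2) and Theorem \ref{thm:rag}. Let $\Gamma_1$ be a finite index normal subgroup of $\Gamma_0$ contained in every $\Delta_i$.

By Lemma \ref{lem:bounded} it suffices to show that if $D\subset\Gamma_1$ is totally bounded, then so is the set of all conjugates of elements of $D$ by elements of $B$. This is clear for conjugation by the totally bounded sets $F$ and $U_i^+\cap\Gamma_0$. For $M_i\cap\Gamma_0$ it is enough to treat $D=\{g\}$, because conjugations are isometries. Since $g\in\Delta_i$, it lies in a finite product of copies of $U_i^+\cap\Gamma_0$ and $U_i^-\cap\Gamma_0$. This product is totally bounded and invariant under conjugation by $M_i\cap\Gamma_0$.

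\medskip
\noindent\emph{Step 4: Construction of a trace.}

For $g\in\Gamma_1$ define a function on $\Gamma_0$ by
$$f_g(\gamma)=\ip{\pi(g)\pi(\gamma)\xi}{\pi(\gamma)\xi}.$$
Then $f_g(\sigma\gamma)=f_{\sigma^{-1}g\sigma}(\gamma)$ and $\|f_g-f_h\|_\infty\le\ell(g^{-1}h)$. By Step 3, the left translates of $f_g$ form a totally bounded set in the supremum norm. In other words, $f_g$ is almost periodic. Let $\chi(g)$ be its value under the invariant mean on almost periodic functions. Positivity and invariance of the mean show that $\chi$ is a normalized, conjugation invariant, positive definite function on $\Gamma_1$. Moreover
$$|1-\chi(g)|\le\ell(g)\quad(g\in\Gamma_1),\qquad|\chi(a)|\le\|\pi(a)\|\quad(a\in\C[\Gamma_1]).$$
By the second inequality, the GNS representation $\pi_\chi$ is weakly contained in $\pi|_{\Gamma_1}$. The function $\chi$ extends to a normal tracial state on $\pi_\chi(\Gamma_1)''$.

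\medskip
\noindent\emph{Conclusion:}
Let $U^\pm$ be opposite maximal unipotent subgroups. By Steps 1 and 2 there are finite index subgroups $\Delta^\pm<U^\pm\cap\Gamma_1$ on which $\ell\le1/3$. Let $Q^\pm$ be the projection onto the $\pi_\chi(\Delta^\pm)$-fixed vectors. It lies in the strongly closed convex hull of $\pi_\chi(\Delta^\pm)$, so $\chi(Q^\pm)\ge2/3$. Since $\chi$ is a trace,
$$\chi(Q^+\wedge Q^-)\ge\chi(Q^+)+\chi(Q^-)-1>0 .$$
Thus $\Delta=\langle\Delta^+,\Delta^-\rangle$ fixes a nonzero vector in $\pi_\chi$, and so $\pi|_\Delta$ weakly contains the trivial representation. By Theorem \ref{thm:rag}, $\Delta$ has finite index in $\Gamma_0$, and therefore it has property (T). It follows that $\Delta$ fixes a nonzero vector in $\pi$. This contradicts $R_{\Gamma_0}=0$. \qed

\begin{thebibliography}{DGGHL25}

\bibitem[AB18]{AB}
V.~Alekseev and R.~Brugger, \emph{Invariant random positive definite functions}, preprint, 2018.

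\bibitem[AGHJ26]{AGHJ}
T.~Amrutam, Y.~Glasner, Y.~Hartman and Y.~Jiang, \emph{Invariant random maps and boomerang subalgebras of group von Neumann algebras}, arXiv:2610.41417.

\bibitem[BBHP22]{BBHP}
U.~Bader, R.~Boutonnet, C.~Houdayer and J.~Peterson, \emph{Charmenability of arithmetic groups of product type}, Invent. Math. \textbf{229} (2022).

\bibitem[Bek07]{Bekka}
B.~Bekka, \emph{Operator-algebraic superrigidity for $\SL_n(\Z)$, $n\ge3$}, Invent. Math. \textbf{169} (2007).

\bibitem[BHV08]{BHV}
B.~Bekka, P.~de~la~Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BFM96]{BFM}
V.~Bergelson, H.~Furstenberg and R.~McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems \textbf{16} (1996).

\bibitem[Bor69]{Borel}
A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[BT65]{BT}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965).

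\bibitem[BH21]{BH}
R.~Boutonnet and C.~Houdayer, \emph{Stationary characters on lattices of semisimple Lie groups}, Publ. Math. IH\'ES \textbf{133} (2021).

\bibitem[Bur91]{Burger}
M.~Burger, \emph{Kazhdan constants for $\SL(3,\Z)$}, J. Reine Angew. Math. \textbf{413} (1991).

\bibitem[CK83]{CK}
D.~Carter and G.~Keller, \emph{Bounded elementary generation of $\SL_n(\Oc)$}, Amer. J. Math. \textbf{105} (1983).

\bibitem[CS93]{CS}
S.~D. Cutkosky and V.~Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. \textbf{137} (1993).

\bibitem[DGGHL25]{DGGHL}
A.~Dogon, M.~Glasner, Y.~Gorfine, L.~Hanany and A.~Levit, \emph{Non-uniform higher-rank lattices are character rigid}, arXiv:2507.21862.

\bibitem[FOT26]{FOT}
P.~Fima, H.~Oppelmayer and L.~Tao, \emph{Random $C^*$-subalgebras}, arXiv:2610.28295.

\bibitem[GL22]{GL}
Y.~Glasner and W.~Lederle, \emph{Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem}, arXiv preprint, first version 2022.

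\bibitem[HS98]{HS}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech compactification}, de Gruyter, 1998.

\bibitem[Mor20]{Morris}
D.~W. Morris, \emph{Quasi-isometric bounded generation by $\Q$-rank-one subgroups}, SIGMA \textbf{16} (2020).

\bibitem[Pet14]{Peterson}
J.~Peterson, \emph{Character rigidity for lattices in higher-rank groups}, preprint, 2014.

\bibitem[Rag72]{Rag72}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rag92]{Rag92}
M.~S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. \textbf{152} (1992).

\bibitem[Sha99]{Shalom}
Y.~Shalom, \emph{Bounded generation and Kazhdan's property (T)}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[SZ94]{SZ}
G.~Stuck and R.~J. Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. \textbf{139} (1994).

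\bibitem[Tit72]{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972).

\bibitem[Ven94]{Venky}
T.~N. Venkataramana, \emph{On systems of generators of arithmetic subgroups of higher rank groups}, Pacific J. Math. \textbf{166} (1994).

\end{thebibliography}

\end{document}
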